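# Nets of every height: elementary factorizations and terminal blow-ups in operadic categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pimenov and Toledo embedded the 2-trees, with the maps that are surjective at level 1, in an operadic category where every map factors into elementary maps. We prove this for $n$-trees of every height and all maps between them, and in fact for every connected operadic category. For surjective maps of $n$-trees we obtain factorizations that preserve the fibres exactly, terminal blow-ups, and a presentation of operads by partial compositions. We also show that these results are sharp. In particular, a localization conjectured by Pimenov and Toledo cannot exist if it is to keep the 2-trees as a full operadic subcategory.

## 1. Introduction

Our operadic categories are strict and connected, with chosen terminal object $U$. A fibre is *trivial* if it equals $U$. A map is a *quasibijection* if all its fibres are trivial, and *elementary* if at most one is non-trivial.

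Let $\Omega_n$ be the operadic category of Batanin's $n$-trees. Let $\Omega_n^l$ be the subcategory of trees with non-empty level $l$ and maps surjective on levels $\le l$. Thus $\Omega_n^0=\Omega_n$.

Given $\varphi:s\to t$ and maps $l_i:\varphi^{-1}(i)\to d_i$, a *blow-up* is a factorization $\varphi=p\omega$ such that $p^{-1}(i)=d_i$ and $\omega$ induces the $l_i$ on fibres. A morphism of blow-ups is a map of factorizations inducing identities on the $d_i$. The weak blow-up axiom of [BM2] asks, for order-preserving $\varphi$, for a unique blow-up with $p$ order-preserving.

### Previous results

The Koszul duality of Batanin and Markl [BM2, BM3] rests on factoring maps into elementary ones, which is impossible in $\Omega_2$. The best result I know that addresses this is the main theorem of Pimenov and Toledo [PT]:

> There is an operadic category of locally constant 2-nets which contains $\Omega_2^1$ as a full subcategory and in which every map is a composite of elementary maps.

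They point out four limitations.

1. Only $n=2$ is treated.
2. Only maps surjective at level 1 are included.
3. The non-trivial fibres depend on the factorization. They conjecture that a further localization removes this discrepancy.
4. The weak blow-up axiom fails.

### New results

**Theorem A.** Every operadic category $\mathsf O$ is a full operadic subcategory of an operadic category $\mathrm{Net}(\mathsf O)$, equipped with an endofunctor $P$ and a natural quasibijection $u\to Pu$, such that the following holds. Let $\varphi$ be a map of $\mathrm{Net}(\mathsf O)$ with non-trivial fibres $u_1,\dots,u_k$, $k\geq1$, listed in any order.

1. $\varphi$ is a quasibijection followed by $k$ order-preserving elementary maps with non-trivial fibres $Pu_1,\dots,Pu_k$. The $k!$ orders give the maximal paths of one commutative cube.
2. $\varphi$ is a composite of exactly $k$ elementary maps, with non-trivial fibres $u_1,Pu_2,\dots,Pu_k$.

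Taking $\mathsf O=\Omega_n$ removes the first two limitations, and in (1) the fibres do not depend on the order.

Section 2 defines *boundary-free* operadic categories. They include $\Omega_n^n$ and the category of $n$-ordinals with all maps.

**Theorem B.** Every boundary-free $\mathsf O$ is a full operadic subcategory of an operadic category $\mathrm{Net}^\circ(\mathsf O)$ with the following properties.

1. A map with non-trivial fibres $u_1,\dots,u_k$, $k\ge1$, listed in any order, is a composite of $k$ elementary maps whose non-trivial fibres are exactly $u_1,\dots,u_k$.
2. For all $\varphi$ and $(l_i)$ the category of blow-ups has a terminal object, in which $p$ is order-preserving.

Neither construction uses localization. Both have finite hom-sets if $\mathsf O$ does.

**Theorem C.** Let $n\ge2$, and let $\mathsf M$ be any operadic category containing $\Omega_n^l$ as a full operadic subcategory.

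1. If $l<n$, there is a map $f$ of $n$-trees with two non-trivial fibres such that, in $\mathsf M$:
   - no factorization of $f$ into elementary maps has the same non-trivial fibres as $f$, even up to isomorphism;
   - two-step elementary factorizations that contract the two fibres in opposite orders never have the same set of non-trivial fibres, even up to isomorphism;
   - the existence part of the weak blow-up axiom fails for $f$.
2. For every $l\le n$, the uniqueness part of the weak blow-up axiom fails in $\mathsf M$, even up to isomorphism.

So for $n\ge 2$, **$\Omega_n^l$ has a full operadic extension with fibre-preserving factorizations if and only if $l=n$.** Moreover, "terminal" in Theorem B cannot be improved to "unique".

The last theorem shows that the factorizations serve their intended purpose. Call an operad $A$ *normalized* if its unit $\mathbb 1\to A(U)$ is invertible.

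**Theorem D.**

1. An operad over $\mathrm{Net}^\circ(\mathsf O)$ is the same thing as a presheaf $A$ on the quasibijections, with a unit and partial compositions $A(t)\otimes A(u)\to A(t\circ_iu)$ that are natural in quasibijections and satisfy the classical unit, sequential and parallel laws.
2. Normalized $\mathsf O$-operads extend, fully faithfully, to operads over either category of nets. For $\mathrm{Net}^\circ(\mathsf O)$ the essential image consists of the normalized operads whose partial compositions are invertible.

I do not claim a Koszul duality theorem for $n$-operads. By Theorem C(2), the hypotheses of [BM3] cannot hold in any such extension.

**Sources of ideas.** The objects of $\mathrm{Net}^\circ$ are decorated planar trees, as in Batanin's categorical operad $\mathbf h^n$ [B1, §10]. The recursion defining its maps is close to his composable trees [B2]. The symbol $P$ abstracts the gluing of tassels to a boundary in [PT], although our categories differ from theirs. Theorem D(1) is modelled on Markl operads [BM2] and internal operads [B1, T].

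## 2. Preliminaries

An operadic category [BM1] has a cardinality functor $|-|$ to finite ordinals and arbitrary maps. Each $g:S\to T$ has fibres $g^{-1}(i)$ for $i\in|T|$. Each composable pair has fibre maps
$$f_i=F_i^g(f):(gf)^{-1}(i)\to g^{-1}(i).$$
The axioms are as follows.

- **(A1)** $|U|=1$, and all fibres of identities are $U$.
- **(A2)** $|g^{-1}(i)|=|g|^{-1}(i)$ as ordered sets, and $|F^g_i(f)|$ is the restriction of $|f|$.
- **(A3)** $F_i^g(\mathrm{id})=\mathrm{id}$ and $F_i^g(fe)=F_i^g(f)\,F_i^{gf}(e)$.
- **(A4)** The fibre of $!:T\to U$ is $T$, and $F_1^{!}(f)=f$.
- **(A5)** If $|g|(j)=i$, then $(F_i^gf)^{-1}(j)=f^{-1}(j)$ and $F_j^{F_i^gf}(F_i^{gf}e)=F_j^f(e)$.

**Lemma 1** (cf. [BM2, Lemma 2.1]). If $g^{-1}(i)=U$ and $j$ is the point over $i$, then $(gf)^{-1}(i)=f^{-1}(j)$ and $F_i^{gf}(e)=F_j^f(e)$. In particular, quasibijections are closed under composition.

*Proof.* Here $F_i^gf$ is the map $!$. Apply (A4) and (A5). ∎

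For $g:U\to Y$ and $y\in|Y|$, define a functor $\partial_{g,y}:\mathsf O\to\mathsf O$ by
$$\partial_{g,y}(T)=(g\,!_T)^{-1}(y),\qquad \partial_{g,y}(e)=F_y^{g!}(e).$$

**Definition.** $\mathsf O$ is *boundary-free* if the following holds for every $g:U\to Y$, with image point $y_0$. The fibre $g^{-1}(y_0)$ is $U$, and for $y\ne y_0$ the functor $\partial_{g,y}$ sends all maps to identities.

In that case $\partial_{g,y_0}$ is the identity functor, by Lemma 1.

An $n$-tree is a chain $T_n\to\dots\to T_0=\{*\}$ of order-preserving maps of finite ordinals. A map of $n$-trees is a commuting family of level maps, order-preserving on the children of each vertex. The cardinality is the set $T_n$ of *tips*. The fibre over a tip is the preimage of the path from that tip to the root.

The category $\Omega_n^n$ is boundary-free because its only map out of $U$ is the identity. The larger category of trees with tips and maps surjective on tips is also boundary-free, since every map out of $U$ there is a quasibijection. So is the category of $n$-ordinals: it has one object of cardinality 1 and one of cardinality 0, and the latter has only the identity endomorphism.

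## 3. The categories of nets

We construct the *padded* variant $\mathrm{Net}(\mathsf O)$ and the *plain* variant $\mathrm{Net}^\circ(\mathsf O)$ together. In the plain variant, $\mathsf O$ is boundary-free and all clauses involving $P$ or $\eta$ are omitted.

### Objects

*Nets* are the finite terms generated by three rules.

- $U$ is a net.
- If $T\neq U$ is an object of $\mathsf O$ and $(d_x)_{x\in|T|}$ are blocks, then $T\langle d_x\rangle$ is a net.
- If $t$ is a net, so is $Pt$.

In the padded variant the *blocks* are $U$ and the nets $Pt$. In the plain variant every net is a block. Put $|U|=1$ and $|Pt|=|t|$, and let $|T\langle d_x\rangle|$ be the ordinal sum of the $|d_x|$.

For a block $d$, set $U\langle d\rangle:=d$. A *presentation* of a net $t$ is an equation $t=T\langle d_x\rangle$ with blocks $d_x$, where now $T=U$ is allowed. Every presentation is called *standard*, except $U\langle t\rangle$ with $t\ne U$ in the plain variant. Each net has exactly one standard presentation.

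For $g:T\to T'$ and $y\in|T'|$, write $T_y=g^{-1}(y)$ and $T_y\langle d\rangle=T_y\langle d_x\rangle_{x\in|T_y|}$.

### Maps

Maps out of a net $t$, with standard presentation $T\langle d_x\rangle$, are defined by recursion on the target.

- There is exactly one map $!:t\to U$.
- For $T'\ne U$, a map $t\to T'\langle d'_y\rangle$ is a symbol $g\langle\varphi_y\rangle$, where $g:T\to T'$ is in $\mathsf O$ and $\varphi_y:T_y\langle d\rangle\to d'_y$ for $y\in|T'|$.
- A map $t\to Ps'$ is either a symbol $\eta\varphi$ with $\varphi:t\to s'$ or, if $t=Ps$, a symbol $P\varphi$ with $\varphi:s\to s'$.

Two conventions extend the notation $g\langle\varphi_y\rangle$ to arbitrary presentations.

- **(C1)** If $T'=U$, then $!\langle\varphi\rangle:=\varphi$.
- **(C2)** If the source has the non-standard presentation $U\langle t\rangle$, where $t=T_0\langle e_x\rangle$ is standard, then $g\langle\varphi_y\rangle:=(g\,!_{T_0})\langle\varphi_y\rangle$.

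Convention (C2) makes sense by boundary-freeness. In both readings, the source of $\varphi_y$ is $t$ if $y$ is the image point of $g$, and $g^{-1}(y)\langle\,\rangle$ otherwise. The conventions agree when both apply. Every map has a unique expression $g\langle\varphi_y\rangle$ relative to the standard presentations.

### Structure

Put $|g\langle\varphi_y\rangle|=\bigsqcup_y|\varphi_y|$ and $|\eta\varphi|=|P\varphi|=|\varphi|$. Define fibres and identities by
$$!_t^{-1}(1)=t,\qquad g\langle\varphi_y\rangle^{-1}(i)=\varphi_y^{-1}(i)\ \ (i\in|d'_y|),\qquad(\eta\varphi)^{-1}(i)=(P\varphi)^{-1}(i)=\varphi^{-1}(i),$$
$$\mathrm{id}_U=\,!,\qquad \mathrm{id}_{T\langle d_x\rangle}=\mathrm{id}_T\langle\mathrm{id}_{d_x}\rangle,\qquad\mathrm{id}_{Pt}=P\,\mathrm{id}_t .$$
By (C1) and (C2), these formulas hold for all presentations.

Given an expression $\varphi=g\langle\varphi_y\rangle$, a map $g':T'\to T''$ and $z\in|T''|$, define the *restriction*
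$$\varphi^z:=g_z\langle\varphi_y\rangle_{y\in|T'_z|}\;:\;T_z\langle d\rangle\to T'_z\langle d'\rangle ,$$
where $T_z=(g'g)^{-1}(z)$ and $g_z=F_z^{g'}(g)$. This is well formed because $g_z^{-1}(y)=T_y$ by (A5).

Composites $\psi\varphi$ and fibre maps $F_i^\psi(\varphi)$ are defined by recursion on the target of $\psi$. For the target $U$, put $!\circ\varphi=\,!$ and $F_1^!(\varphi)=\varphi$. For a target $T''\langle d''_z\rangle$ with $T''\neq U$, use standard presentations, write $\varphi=g\langle\varphi_y\rangle$ and $\psi=g'\langle\psi_z\rangle$, and put
$$\psi\varphi=(g'g)\langle\psi_z\,\varphi^z\rangle,\qquad F_i^\psi(\varphi)=F_i^{\psi_z}(\varphi^z)\quad(i\in|d''_z|).\tag{3.1}$$
For a target $Ps$, put
$$\eta\psi\circ\varphi=\eta(\psi\varphi),\qquad P\psi\circ\eta\varphi=\eta(\psi\varphi),\qquad P\psi\circ P\varphi=P(\psi\varphi).\tag{3.2}$$
In all three cases of (3.2), the fibre map is defined to be $F_i^\psi(\varphi)$.

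**Lemma 2.** The formulas (3.1) hold for arbitrary presentations.

*Proof.* If $T''=U$, then $\psi_1=\psi$ and $\varphi^1=\varphi$, so the formulas are tautologies. Let $T''\ne U$. Only the plain variant has non-standard presentations. We replace them one at a time by standard ones, without changing the right-hand sides.

Suppose the source of $\varphi$ is presented non-standardly. Then $T=U$, and passing to the standard presentation replaces $g$ by $g\,!$. By (A3),
$$(g\,!)_z=g_z\circ\partial_{g'g,z}(!).$$
This equals $g_z\,!$ if $z$ is the image point of $g'g$, and $g_z$ otherwise. By (C2), neither $\varphi^z$ nor the right-hand sides of (3.1) change.

Now suppose the source is presented standardly but the middle net is not. Then $T'=U$ and $g=\,!$. Let $z_0$ be the image point of $g'$. We have $\varphi^{z_0}=\varphi$, and $\varphi^z=\partial_{g',z}(!)\langle\,\rangle=\mathrm{id}$ for $z\neq z_0$.

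With the standard presentation of the middle net, $\varphi$ is written $g_0\langle\bar\varphi_y\rangle$ and $g'$ is replaced by $g'\,!$. The restrictions become $\partial_{g',z}(g_0)\langle\bar\varphi_y\rangle$. These are again $\varphi$ for $z=z_0$ and the identity otherwise. Finally, $(g'\,!)g_0=g'g$. ∎

**Lemma 3.** Let $\varphi=g\langle\varphi_y\rangle$ and $\psi=g'\langle\psi_z\rangle$ be composable expressions, and let $h:T''\to W$ and $r\in|W|$. Then
$$(\varphi^r)^z=\varphi^z\ \ (z\in|T''_r|),\qquad(\psi\varphi)^r=\psi^r\varphi^r,\qquad \mathrm{id}^r=\mathrm{id}.$$

*Proof.* The first identity is $(g_r)_z=g_z$, which is (A5). The third is (A3). For the second, (A3) and Lemma 2 give
$$(\psi\varphi)^r=(g'g)_r\langle\psi_z\varphi^z\rangle=(g'_rg_r)\langle\psi_z(\varphi^r)^z\rangle=\psi^r\varphi^r.\qquad∎$$

**Proposition 4.** Nets form an operadic category. The assignment
$$JT=T\langle U,\dots,U\rangle,\qquad Jg=g\langle!,\dots,!\rangle$$
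is a fully faithful operadic functor.

*Proof.* Axiom (A4) holds by definition. Axioms (A1) and (A2), and the functoriality of $|-|$, follow by induction on the target, because $|\varphi^z|$ is the restriction of $|\varphi|$.

We prove associativity, the unit laws, (A3) and (A5) for all chains
$$t\xrightarrow{\varphi}t'\xrightarrow{\psi}t''\xrightarrow{\chi}w$$
by induction on $w$. For $w=U$ they are tautologies.

*Case $w=W\langle e_r\rangle$ with $W\ne U$.* Write $\chi=h\langle\chi_r\rangle$, $\psi=g'\langle\psi_z\rangle$ and $\varphi=g\langle\varphi_y\rangle$. The induction hypothesis applies to the chains $(\varphi^r,\psi^r,\chi_r)$, which end at $e_r$. By Lemmas 2 and 3,
$$(\chi\psi)\varphi=(hg'g)\langle(\chi_r\psi^r)\varphi^r\rangle=(hg'g)\langle\chi_r(\psi^r\varphi^r)\rangle=\chi(\psi\varphi).$$
For $i\in|e_r|$,
$$F_i^\chi(\psi\varphi)=F_i^{\chi_r}(\psi^r\varphi^r)=F_i^{\chi_r}(\psi^r)\,F_i^{\chi_r\psi^r}(\varphi^r)=F_i^\chi(\psi)\,F_i^{\chi\psi}(\varphi).$$

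Since $\mathrm{id}^r=\mathrm{id}$, induction gives $\chi\circ\mathrm{id}=\chi$ and $F_i^\chi(\mathrm{id})=\mathrm{id}$. The restriction of $\chi$ along $\mathrm{id}_W$ is $\chi^r=\chi_r$ by (C1), so induction also gives $\mathrm{id}\circ\chi=\chi$.

For (A5), let $j\in|d''_z|$ lie over $i\in|e_r|$. By induction, the left-hand sides in (A5) equal $(\psi^r)^{-1}(j)$ and $F_j^{\psi^r}(\varphi^r)$. Now
$$(\psi^r)^{-1}(j)=\psi_z^{-1}(j)=\psi^{-1}(j),$$
$$F_j^{\psi^r}(\varphi^r)=F_j^{\psi_z}\big((\varphi^r)^z\big)=F_j^{\psi_z}(\varphi^z)=F_j^\psi(\varphi).$$

*Case $w=Ps$.* Read the chain backwards from $w$. It starts with zero or more maps of the form $P(-)$. The next map, if there is one, has the form $\eta(-)$. Erasing these outer symbols gives a composable chain ending at $s$.

By (3.2), erasing commutes with composition and changes neither fibres nor fibre maps. However it is bracketed, the total composite carries $P$ if every map does, and $\eta$ otherwise. Also $P\,\mathrm{id}$ erases to $\mathrm{id}$. So every required identity follows from the induction hypothesis.

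*The functor $J$.* Maps to $U$ are unique, so the maps $JT\to JT'$ are exactly the $Jg$, and distinct $g$ give distinct maps. The definitions and Lemma 2 give $J(\mathrm{id})=\mathrm{id}$, $Jg'\circ Jg=J(g'g)$, $(Jg)^{-1}(y)=J(T_y)$ and $F_z^{Jg'}(Jg)=J(g_z)$. ∎

We identify $\mathsf O$ with its image under $J$. If $\mathsf O$ has finite hom-sets, the recursion shows that nets do too. By (3.2), $P$ is a functor and $\eta(\mathrm{id}_u):u\to Pu$ is a natural quasibijection.

## 4. Substitution, and proofs of Theorems A and B

Let $t$ be a net and $d=(d_i)_{i\in|t|}$ a family of blocks. Define a net $t[d]$ and a projection $\pi=\pi_{t,d}:t[d]\to t$ recursively:
$$\begin{aligned}
U[d]&=d, & \pi&=\,!\,;\\
T\langle c_x\rangle[d]&=T\langle c_x[d]\rangle, & \pi&=\mathrm{id}_T\langle\pi_{c_x,d}\rangle\quad(T\ne U);\\
(Ps)[d]&=P(s[d]), & \pi&=P\pi_{s,d}.
\end{aligned}$$
Here $c_x[d]$ uses the subfamily indexed by $|c_x|$, and it is again a block. By induction, $\pi$ is order-preserving with fibres $d_i$. Also $t[U,\dots,U]=t$, with $\pi=\mathrm{id}$.

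**Proposition 5.** The assignment $\omega\mapsto(\pi\omega;\,F_i^\pi\omega)$ is a bijection from maps $s\to t[d]$ to families $(\varphi;l_i)$ with $\varphi:s\to t$ and $l_i:\varphi^{-1}(i)\to d_i$.

*Proof.* Induct on $t$. For $t=U$ this is (A4).

Let $t=T\langle c_x\rangle$ with $T\ne U$. Then $\omega=g\langle\omega_x\rangle$, where $\omega_x$ has target $c_x[d]$. Its restrictions along $\mathrm{id}_T$ are the $\omega_x$. Hence $\pi\omega=g\langle\pi\omega_x\rangle$, and $F_i^\pi\omega=F_i^\pi\omega_x$ for $i\in|c_x|$. For each fixed $g$, apply the induction hypothesis to every $c_x$.

Let $t=Pt_0$. Then $\omega$ is $\eta\omega_0$ or $P\omega_0$. Correspondingly, $\pi\omega$ is $\eta(\pi\omega_0)$ or $P(\pi\omega_0)$, and the fibre maps are those of $\omega_0$. Apply the induction hypothesis in each of the two cases. ∎

We call $(\varphi;l_i)$ the *coordinates* of $\omega$. By (A5), the fibres of $\omega$ are the fibres of the $l_i$. By (A3),
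$$\omega\theta\ \text{ has coordinates }\ (\varphi\theta;\ l_i\circ F_i^\varphi\theta).\tag{4.1}$$

**Proof of Theorem B(2).** In the plain variant all nets are blocks. So the map $\omega$ with coordinates $(\varphi;l_i)$ gives a blow-up $\varphi=\pi\omega$.

Let $\varphi=p\omega'$ be any other blow-up. A morphism $\theta$ from it to the first must have coordinates $(p;\mathrm{id})$. There is exactly one map with these coordinates, and it satisfies $\theta\omega'=\omega$ by (4.1). ∎

**Proof of Theorems A and B(1).** Let $\varphi:s\to t$ have fibres $u_i$, and let $K=\{i:u_i\ne U\}$. For $i\in K$, define a quasibijection $\lambda_i:u_i\to\hat u_i$ to a block. In the padded variant take $\eta(\mathrm{id}):u_i\to Pu_i$. In the plain variant take the identity.

For $B\subseteq K$, let $t_B$ be obtained from $t$ by substituting $\hat u_i$ at $i\in B$ and $U$ elsewhere. Define two families of maps by their coordinates.

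- $\omega_B:s\to t_B$ has coordinates $(\varphi;l_i)$, with $l_i=\lambda_i$ for $i\in B$ and $l_i=\,!$ otherwise.
- For $C\subseteq B$, the map $\rho_{BC}:t_B\to t_C$ has coordinates $(\pi;l_i)$, with $l_i=\mathrm{id}$ for $i\in C$ and $l_i=\,!$ otherwise.

By (4.1),
$$\rho_{CD}\,\rho_{BC}=\rho_{BD},\qquad\rho_{BC}\,\omega_B=\omega_C,\qquad\omega_\varnothing=\varphi .$$
Thus the $\rho$'s form a commutative cube. They are order-preserving, since their cardinalities are ordinal sums of identities and constant maps.

The fibres can be read off from the coordinates:

- $\omega_K$ is a quasibijection;
- $\rho_{B,B\setminus\{i\}}$ has the single non-trivial fibre $\hat u_i$;
- $\omega_{K\setminus\{i\}}$ has the single non-trivial fibre $u_i$.

Remove the elements of $K$ in the prescribed order. Starting from $\omega_K$ gives A(1). Starting from $\omega_{K\setminus\{i\}}$, where $i$ is the first element, gives A(2) and B(1). ∎

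## 5. Proof of Theorem C

All trees in this section have one vertex at each level $\le n-2$. Write $(a_1,\dots,a_m)$ for the tree with $m$ vertices at level $n-1$, the $j$-th of which carries $a_j$ tips. Then $U=(1)$. Put
$$H=(1,1),\quad V=(2),\quad R=(1,0),\quad L=(0,1),\quad E_1=(0),\quad E_2=(0,0).$$
Let $f:H\to V$ be the map that is the identity on tips. Its fibres are $R$ and $L$. For $n=2$ this is the motivating example of [PT]. Distinct trees are non-isomorphic, and they remain so in $\mathsf M$ by fullness.

**Proof of (1).** Since $l<n$, the two maps $\iota_1,\iota_2:U\to V$ that pick a tip lie in $\mathsf M$. Consider the endofunctors $\partial^+=\partial_{\iota_1,2}$ and $\partial^-=\partial_{\iota_2,1}$ of $\mathsf M$. On trees, both delete the tips. So
$$\partial^\pm U=E_1,\qquad\partial^\pm R=\partial^\pm L=E_2.$$

We claim that every map $p:X\to V$ in $\mathsf M$ satisfies
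$$\partial^+\big(p^{-1}(1)\big)=\partial^-\big(p^{-1}(2)\big).\tag{5.1}$$
Let $\delta:V\to(3)$ omit the middle tip. Let $\sigma,\tau:(3)\to V$ merge the tips $\{1,2\}$ and $\{2,3\}$ respectively. Then
$$\sigma\delta=\tau\delta=\mathrm{id},\qquad F_1^\sigma(\delta)=\iota_1,\qquad F_2^\tau(\delta)=\iota_2.$$
By (A3), $F_1^\sigma(\delta p)$ is the map $\iota_1\circ\,!$ with source $p^{-1}(1)$. Likewise $F_2^\tau(\delta p)$ is $\iota_2\circ\,!$ with source $p^{-1}(2)$. By (A5), both sides of (5.1) equal the fibre of $\delta p$ over the middle tip. This proves the claim.

Suppose the fibres of $p$ are $U$ and $Z$, in either order. By (5.1), one of $\partial^\pm Z$ equals $E_1$. Functors preserve isomorphisms, so
$$Z\not\cong R\quad\text{and}\quad Z\not\cong L.\tag{5.2}$$

Now factor $f$ into elementary maps. They are not all quasibijections, because $f$ is not one. Let $p$ be the composite of the last non-quasibijection with all later maps. By Lemma 1, $p$ has the same fibres as that step. By (5.2), the non-trivial one is isomorphic to neither $R$ nor $L$. This proves the first assertion.

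Next let $f=ph=p'h'$ be elementary factorizations that contract the fibres in opposite orders, meaning that $p^{-1}(1)=U$ and $p'^{-1}(2)=U$. By Lemma 1, the non-trivial fibre of $h$ is $R$ and that of $h'$ is $L$. We have $R\not\cong L$, and $R\not\cong p'^{-1}(1)$ by (5.2). So $R$ occurs in the first factorization but not in the second.

Finally, a blow-up of the order-preserving map $f$ along $(!_R,\mathrm{id}_L)$ would give a map $p$ with fibres $U$ and $L$. This contradicts (5.2).

**Proof of (2).** We use the standard argument for order-preserving quasibijections (cf. [BM2, §2] and [BKW]). The map $q:(1,0,0)\to(1,0)$ that merges the two tipless vertices lies in $\Omega_n^n$. It is a non-invertible order-preserving quasibijection. Both $q=q\circ\mathrm{id}$ and $q=\mathrm{id}\circ q$ are blow-ups of $q$ along $\mathrm{id}_U$, and their middle objects are not isomorphic. ∎

**The conjecture of [PT].** The factorization procedure of [PT] allows either order, so it produces both two-step factorizations of $f$. One is displayed in their Appendix B. By Theorem C(1), their fibres cannot be made to agree in any operadic category that keeps $\Omega_2^1$ as a full operadic subcategory. The conjecture is therefore false under that requirement. I make no claim about localizations that destroy the embedding of 2-trees.

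For comparison, our factorization in $\mathrm{Net}^\circ(\Omega_n^n)$ is $H\to V\langle U,L\rangle\to V$, with non-trivial fibres $R$ and $L$. In $\mathrm{Net}(\Omega_n)$ it is $H\to V\langle U,PL\rangle\to V$, with non-trivial fibres $R$ and $PL$. By (5.2), some such change of the second fibre is unavoidable.

## 6. Proof of Theorem D

We work in any symmetric monoidal category, and formulas with elements abbreviate diagrams. An operad has a unit $1$ and compositions
$$\gamma_g:A(T)\otimes\bigotimes_iA(g^{-1}(i))\to A(S)\qquad(g:S\to T)$$
satisfying
$$\gamma_f(\gamma_g(a;b);c)=\gamma_{gf}\big(a;\gamma_{f_i}(b_i;c)\big),\qquad\gamma_{\mathrm{id}}(a;1)=a,\qquad\gamma_!(1;b)=b.$$

### Part (1)

We use the plain variant. Let $t\circ_iu$ be the result of substituting $u$ at $i$ and $U$ elsewhere.

**Identities for substitution.** Induction on $t$ shows that $t[d][e]=t[d_i[e]]$, and that $\pi_{t[d],e}$ has coordinates $(\pi_{t,d[e]};\pi_{d_i,e})$. With (4.1) and (A5) this gives a change-of-coordinates rule.

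> $(*)$ If $\omega:s\to t[d_i[e]]$ has coordinates $(\varphi;l_i)$, then as a map to $(t[d])[e]$ it has coordinates $(\omega';F_j^\pi l_i)$, where $\omega'$ has coordinates $(\varphi;\pi l_i)$.

Let $q:s\to t$ be a quasibijection, and identify $|s|$ with $|t|$ through $|q|$. For maps $r_i:d_i\to d_i'$, let $q[r]:s[d]\to t[d']$ have coordinates $(q\pi;r_i)$. This is well formed by Lemma 1.

If all $r_i$ are quasibijections, so is $q[r]$, and
$$(q[r])[r']=q\big[r_i[r']\big].\tag{6.1}$$
Indeed, by $(*)$ the right side has coordinates $(\omega';r'_j)$, where $\omega'$ has coordinates $(q\pi;r_i\pi)$. By (4.1) and Lemma 1, $\omega'=q[r]\circ\pi$.

For $\varphi:s\to t$ with fibres $u_j$, let $q_\varphi:s\to t[u]$ be the quasibijection with coordinates $(\varphi;\mathrm{id})$. For $\psi:t\to w$ with fibres $v_i$, put $\varphi_i=F_i^\psi\varphi$. Then
$$q_\psi[\mathrm{id}]\circ q_\varphi=\mathrm{id}_w[q_{\varphi_i}]\circ q_{\psi\varphi}\;:\;s\to w[v][u].\tag{6.2}$$
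To see this, note that the left side has coordinates $(q_\psi\varphi;\mathrm{id})$ over $w[v]$. The right side has coordinates $(\psi\varphi;q_{\varphi_i})$ over $w$. By $(*)$, its coordinates over $w[v]$ are $(\omega';\mathrm{id})$, where $\omega'$ has coordinates $(\psi\varphi;\varphi_i)$. By (4.1), $\omega'=q_\psi\varphi$.

**Total compositions.** In the presence of a unit, partial compositions satisfying the classical laws are equivalent to associative unital total compositions [M, Proposition 13]. One passes between them by inserting units or by iterating. In our indexing, the total compositions are maps
$$\mu:A(t)\otimes\bigotimes_iA(d_i)\to A(t[d]).$$
Naturality means
$$q[r]^*\mu(a;b)=\mu(q^*a;r_i^*b_i)\tag{6.3}$$
for quasibijections $q$ and $r_i$. For partial compositions it means the case in which all but one of the $r_i$ are $\mathrm{id}_U$. By (6.1), iterating this case gives (6.3) in general.

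**From operads to the data.** Given an operad, put $q^*a=\gamma_q(a;1)$ and $\mu=\gamma_\pi$. The operad axioms make $A$ a presheaf on quasibijections. They also make $\mu$ unital and associative, in view of the coordinates of $\pi_{t[d],e}$.

For a quasibijection $\omega$ with coordinates $(\varphi;l_i)$, associativity gives
$$\omega^*\mu(a;b)=\gamma_\varphi(a;l_i^*b_i).$$
It also gives $\gamma_{q\pi}(a;b)=\mu(q^*a;b)$. Taking $\omega=q[r]$ proves (6.3). Taking $\omega=q_\varphi$ proves $\gamma_\varphi=q_\varphi^*\mu$.

**From the data to operads.** Conversely, define $\gamma_\varphi=q_\varphi^*\mu$. By (6.3),
$$\gamma_\varphi(\gamma_\psi(a;b);c)=\big(q_\psi[\mathrm{id}]\circ q_\varphi\big)^*\mu(\mu(a;b);c),$$
$$\gamma_{\psi\varphi}(a;\gamma_{\varphi_i}(b_i;c))=\big(\mathrm{id}[q_{\varphi_i}]\circ q_{\psi\varphi}\big)^*\mu(a;\mu(b_i;c)).$$
These agree by (6.2) and the associativity of $\mu$. The unit laws hold because $q_{\mathrm{id}}$ and $q_!$ are identities. Finally, $q_\pi=\mathrm{id}$, and $q_\varphi=\varphi$ when $\varphi$ is a quasibijection. So the two constructions are mutually inverse. ∎

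### Part (2)

Let $A$ be a normalized $\mathsf O$-operad, and identify $A(U)$ with $\mathbb 1$. Put
$$A^\sharp(U)=\mathbb 1,\qquad A^\sharp(T\langle d_x\rangle)=A(T)\otimes\bigotimes_xA^\sharp(d_x),\qquad A^\sharp(Pt)=A^\sharp(t).$$
Set $\gamma_!(1;b)=b$ and $\gamma_{\eta\varphi}=\gamma_{P\varphi}=\gamma_\varphi$. For $\varphi=g\langle\varphi_y\rangle$, set
$$\gamma_\varphi\big(a\otimes(a_y);c\big)=\gamma_g(a;m_y)\otimes(e_x),\quad\text{where }\ \gamma_{\varphi_y}(a_y;c)=m_y\otimes(e_x)_{x\in|T_y|}.\tag{6.4}$$

This formula holds for all presentations. For (C1), this is the unit law of $A$. For (C2), associativity and boundary-freeness give
$$\gamma_{g!}(a;m)=\gamma_!\big(\gamma_g(a;\bar m);m_{y_0}\big),$$
where $\bar m$ is $m$ with $m_{y_0}$ replaced by $1$. This is the required equality.

**Operad axioms.** The unit laws follow from (6.4) by induction. We prove associativity for $\psi\varphi$ by induction on the target of $\psi$. The case $U$ is immediate, and the case $Ps$ follows by erasing symbols.

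Otherwise let $\psi=g'\langle\psi_z\rangle$ and $a=a''\otimes(a_z)$. Write $\gamma_{\psi_z}(a_z;b)=a'_z\otimes(a_y)$, and take $m_y$ and $e_x$ as in (6.4). Then
$$\gamma_\varphi(\gamma_\psi(a;b);c)=\gamma_g\big(\gamma_{g'}(a'';a'_z);m_y\big)\otimes(e_x).$$
Apply the induction hypothesis to $\psi_z\varphi^z$, and (6.4) to $\varphi^z$. This gives
$$\gamma_{\psi\varphi}\big(a;\gamma_{F_i^\psi\varphi}(b_i;c)\big)=\gamma_{g'g}\big(a'';\gamma_{g_z}(a'_z;m_y)\big)\otimes(e_x).$$
The two expressions agree by associativity in $A$.

**Full faithfulness.** By (6.4), $A^\sharp$ restricts to $A$ on $\mathsf O$, and the construction is functorial. The maps $\gamma_\pi$ and $\gamma_{\eta(\mathrm{id})}$ of $A^\sharp$ are the canonical isomorphisms. Since $T\langle d\rangle=(JT)[d]$, induction on nets shows that a morphism out of $A^\sharp$ is determined by its restriction to $\mathsf O$. Hence $A\mapsto A^\sharp$ is fully faithful.

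**Essential image.** In the plain variant, $A^\sharp$ has invertible partial compositions. Conversely, let $B$ be normalized with invertible partial compositions, and let $A$ be its restriction to $\mathsf O$. Define isomorphisms $\alpha:A^\sharp(t)\to B(t)$ recursively by $\alpha(1)=1$ and
$$\alpha(a\otimes(a_x))=\gamma_\pi(a;\alpha a_x).$$

We show by induction on the target that $\alpha$ commutes with $\gamma_\varphi$. The target $U$ is covered by the unit law. Let $\varphi=g\langle\varphi_y\rangle$, and let $\pi,\pi'$ be the projections of its source and target to $JT,JT'$. By (3.1),
$$\pi'\varphi=Jg\circ\pi,\qquad F_y^{\pi'}\varphi=\varphi_y,$$
and $F_y^{Jg}\pi$ is the projection $\pi_y:T_y\langle d\rangle\to JT_y$. With the notation of (6.4),
$$\begin{aligned}
\gamma_\varphi\big(\gamma_{\pi'}(a;\alpha a_y);\alpha c\big)&=\gamma_{\pi'\varphi}\big(a;\gamma_{\varphi_y}(\alpha a_y;\alpha c)\big)\\
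&=\gamma_{Jg\circ\pi}\big(a;\gamma_{\pi_y}(m_y;\alpha e_x)\big)\\
&=\gamma_\pi\big(\gamma_g(a;m_y);\alpha e_x\big).
\end{aligned}$$
The last term is $\alpha$ applied to (6.4). Hence $\alpha:A^\sharp\to B$ is an isomorphism of operads. ∎
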